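\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\title[The fundamental solution by an energy estimate]{The fundamental
  solution of the {K}lein-{G}ordon equation on asymptotically de
  {S}itter spaces by an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{note}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Vb}{\mathcal{V}_{b}}
\newcommand{\Diffb}{\operatorname{Diff}_{b}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\naturals}{\mathbb{N}_{0}}
\newcommand{\pd}{\partial}
\newcommand{\xt}{\tilde{x}}
\newcommand{\rt}{\tilde{r}}
\newcommand{\dblzero}{X^{2}_{0}}
\newcommand{\dblspace}{\widetilde{X}^{2}_{0}}
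\newcommand{\ff}{\mathrm{ff}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\rf}{\mathrm{rf}}
\newcommand{\lcf}{\mathrm{lcf}}
\newcommand{\scf}{\mathrm{scf}}
\newcommand{\LC}{\mathrm{LC}}

\begin{document}

\begin{abstract}
  We give a short proof of Baskin's description of the forward
  fundamental solution of the Klein-Gordon equation on asymptotically
  de Sitter spaces without caustics. We subtract the Hadamard expansion
  and control the remainder by one energy estimate on the blown-up
  double space. The proof also gains an order of decay at the light
  cone faces.
\end{abstract}

\maketitle

\section{Introduction}

An asymptotically de Sitter space is a compact manifold with boundary
$X$, of dimension $n\geq 2$, whose interior carries a Lorentzian metric
of the form $g=x^{-2}(-dx^{2}+h)$ near $\pd X$. Here $x$ is a boundary
defining function and $h$ is a smooth family of Riemannian metrics on
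$\pd X$. For $\lambda\in\reals$ let $P=\Box_{g}-\lambda$, where
$\Box_{g}=-\operatorname{div}\operatorname{grad}$. This paper concerns
the behavior at infinity of the forward fundamental solution $E_{+}$ of
$P$, which we regard as a kernel with respect to the volume density of
$g$.

On de Sitter space itself there are explicit formulas; see Yagdjian and
Galstian \cite{YG}. In the interior of a general spacetime the
singularities of $E_{+}$ are described by Hadamard's expansion
\cite{BGP,Ho} and by the paired Lagrangian distributions of Melrose and
Uhlmann \cite{MU}. Vasy \cite{V} found the asymptotics of smooth
solutions of $Pu=0$ at $\pd X$ and showed that the scattering operator
is a Fourier integral operator. Baskin \cite{B} then described $E_{+}$
uniformly up to infinity in both variables. His assumptions, which we
make throughout, are these:
\begin{enumerate}
\item[(A1)] $\pd X$ is the disjoint union of two closed sets $Y_{+}$
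  and $Y_{-}$;
\item[(A2)] every null geodesic has one end at $Y_{-}$ and the other at
  $Y_{+}$;
\item[(A3)] there are no caustics: the null geodesics leaving a point
  $q\in Y_{-}$ sweep out an embedded hypersurface of
  $X\setminus\{q\}$, neither focusing nor meeting again.
\end{enumerate}

The description takes place on a compact manifold with corners
$\dblspace$, recalled in Section~\ref{sec:double}. Blowing up the
boundary of the diagonal in $X\times X$, as in Mazzeo and Melrose
\cite{MM}, creates the front faces $\ff_{\pm}$. Blowing up the
intersection of the light cone with the side faces $\lf_{+}$ and
$\rf_{-}$ creates the light cone faces $\lcf_{\pm}$ and, at the corner,
the scattering face $\scf$. Put
\begin{equation*}
  \mu=\tfrac{n}{2}-1,\qquad
  s_{\pm}=\tfrac{n-1}{2}\pm\sqrt{\tfrac{(n-1)^{2}}{4}+\lambda},
\end{equation*}
and define two index sets by
\begin{equation*}
  F_{1}=\{(j,l)\in\naturals^{2}:l\leq j\},\qquad
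  F_{2}=\{(s_{\pm}+j,0):j\in\naturals\}.
\end{equation*}
If $s_{+}-s_{-}$ is an integer, we add the pairs $(s_{+}+j,1)$ to
$F_{2}$. We prove Baskin's theorem in the following form, with details
in Theorem~\ref{thm:precise}.

\begin{thm}
  \label{thm:main}
  The closures of the diagonal and of the light cone in $\dblspace$ are
  transverse to the boundary. The lift of $E_{+}$ is a paired
  Lagrangian distribution, smooth up to $\ff_{\pm}$, plus a
  distribution conormal to the light cone and polyhomogeneous at the
  boundary. The second summand is smooth up to $\ff_{\pm}$ and has
  index sets $F_{1}$ at $\lcf_{\pm}$, $F_{1}+\mu$ at $\scf$, and
  $F_{2}$ at $\lf_{+}$ and $\rf_{-}$. It vanishes near the other faces.
\end{thm}

At $\lcf_{\pm}$ this is one order better than the result for $E_{+}$ in
\cite{B}. At $\scf$ it refines the index set given there when $n$ is
even and corrects it when $n$ is odd; see Remark~\ref{rem:compare}.

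The proof in \cite{B} is the only earlier one we know. It builds a
parametrix by successive infinite iterations at the diagonal, along the
cone, at the light cone faces, and at the front and side faces, using
the solvability theory of \cite{V}. It then composes kernels to pass
from the parametrix to $E_{+}$. We keep only the expansion along the
cone. After it is subtracted, we add the equations in the left and
right variables to obtain a single symmetric hyperbolic system on the
solid cone in $\dblspace$. Its time function runs from the light cone
to the side faces, and its coefficients are smooth and tangent to all
the other faces. Regularity at those faces is therefore propagated by
the ordinary energy estimate. No model problem has to be solved on them
and no kernels are composed.

The space $\dblspace$, and the use of the left equation near $Y_{+}$
and the right equation near $Y_{-}$, come from \cite{B}, although we
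use no result of that paper. The energy method is that of Friedrichs
\cite{F}. Treating $r\log r$ as an independent variable is a device of
Fuchsian reduction, as in Kichenassamy and Littman \cite{KL}. At the
side faces we pass from conormal bounds to expansions by an ordinary
differential equation, as in \cite{V}; see also Chru\'sciel and Lengard
\cite{CL} and Hintz and Vasy \cite{HV}.

Sections~\ref{sec:cone} through \ref{sec:phg} set up the geometry and
the function spaces. Sections~\ref{sec:hadamard} and
\ref{sec:transport} treat the singular part of $E_{+}$.
Section~\ref{sec:energy} contains the energy estimate, and
Section~\ref{sec:final} completes the proof.

\section{The light cone}
\label{sec:cone}

Assumptions (A1) and (A2) provide a smooth function $t:X\to[0,1]$,
equal to $0$ on $Y_{-}$ and $1$ on $Y_{+}$, whose differential is
timelike for $x^{2}g$ (see \cite{G} and \cite[Section 1]{V}). Flowing
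along its gradient and replacing $x$ by $|dt|_{g}$, we may write
\begin{equation*}
  X=[0,1]_{t}\times Y,\qquad g=x^{-2}\hat{g},\qquad
  \hat{g}=-dt^{2}+h_{t},
\end{equation*}
where $x/(t(1-t))$ is smooth, positive, and equal to $1$ on $\pd X$. We
extend $\hat{g}$ to a globally hyperbolic metric of the same form on
$\reals\times Y$. All geodesics are those of $\hat{g}$.

We write points of $X\times X$ as $(p,q)$, and a tilde marks a function
of, or an operator in, the right variable $q$. Let $J$ be the set of
pairs with $p$ in the causal future $J^{+}(q)$. The kernel $E_{+}$ is
supported in $J$, and $PE_{+}=\tilde{P}E_{+}=I$ \cite[Chapter 3]{BGP}.
On $J$ the functions
\begin{equation*}
  a=\tilde{t},\qquad b=t-\tilde{t},\qquad c=1-t
\end{equation*}
are nonnegative and have sum $1$.

\begin{lem}
  \label{lem:cone}
  Let $\mathcal{C}$ be the compact set of $(q,v)\in TX$ with $v$ zero
  or future null and $\exp_{q}v\in X$. The map
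  $(q,v)\mapsto(\exp_{q}v,q)$ takes $\mathcal{C}$ onto the frontier of
  $J$ in $X\times X$, and takes a neighborhood of $\mathcal{C}$
  diffeomorphically onto an open set $\U$.
\end{lem}

\begin{proof}
  We use two facts from \cite[Chapters 10 and 14]{ON}. The frontier of
  $J^{+}(q)$ is an achronal topological hypersurface covered by null
  geodesics from $q$. A null geodesic is no longer achronal once it has
  passed a pair of conjugate points or met another null geodesic twice.

  Near its vertex a light cone is always embedded, and embeddings of
  compact manifolds are stable. So by (A3), for small $\epsilon>0$, the
  punctured cone from any $q\in\{t=-\epsilon\}$ is embedded in
  $\{t<1+\epsilon\}$. The frontier of $J^{+}(q)$ is closed in this
  cone, is open in it by invariance of domain, and contains an initial
  segment of each generator. It is thus the whole cone, and every null
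  geodesic is achronal for $-\epsilon<t<1+\epsilon$. Hence the image of
  $\mathcal{C}$ is the frontier of $J$. By the second fact the map is
  injective on $\mathcal{C}$ and a local diffeomorphism at each of its
  points, which suffices since $\mathcal{C}$ is compact.
\end{proof}

We shrink $\U$ so that it is star-shaped in $v$ and $J\cap\U$
corresponds to the closed future cone of vectors $v$. Let $\LC$ be the
frontier of $J$ with the diagonal removed. If $\mathcal{N}$ is the
compact manifold of null geodesics $\gamma$, parametrized by $t$, then
\begin{equation}
  \label{eq:LC}
  (\gamma,t,\tilde{t})\mapsto(\gamma(t),\gamma(\tilde{t}))
  \quad\text{identifies}\quad
  \mathcal{N}\times\{0\leq\tilde{t}<t\leq1\}\quad\text{with}\quad\LC.
\end{equation}
Let $\Gamma=-\hat{g}(v,v)$ on $\U$. After shrinking $\U$ again, we
extend $\Gamma$ to be smooth and positive on the rest of $J$.

\begin{lem}
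  \label{lem:rho}
  If $C$ is large, the function $\rho=e^{Cb}\Gamma/b$ satisfies
  $\pd_{t}\rho\geq|d_{y}\rho|_{h}$ and
  $-\pd_{\tilde{t}}\rho\geq|d_{\tilde{y}}\rho|_{h}$ in the interior of
  $J$.
\end{lem}

\begin{proof}
  On $J\cap\U$ the Gauss lemma gives
  $(\pd_{t}\Gamma)^{2}-|d_{y}\Gamma|^{2}=4\Gamma$ and
  $0\leq\pd_{t}\Gamma=2b+O(b^{2})$. Therefore
  \begin{equation*}
    \pd_{t}\log\Gamma-|d_{y}\log\Gamma|
    =\frac{4}{\pd_{t}\Gamma+|d_{y}\Gamma|}
    \geq\frac{2}{\pd_{t}\Gamma}\geq\frac{1}{b}-C.
  \end{equation*}
  The inequality between the outer terms holds on the rest of $J$ by
  compactness, and it is the first claim. Reversing time gives the
  second.
\end{proof}

\section{The double space}
\label{sec:double}

Let $\dblzero$ be the blow-up of $X\times X$ at the boundary of the
diagonal, with front faces $\ff_{\pm}$ over $Y_{\pm}$ and lifted
diagonal $\Delta_{0}$. Its side faces $\lf_{\pm}$ and $\rf_{\pm}$ are
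the lifts of $Y_{\pm}\times X$ and $X\times Y_{\pm}$.

Over $\U$ and away from $\rf_{\pm}$ we may use the coordinates $q$ and
$Z=v/\xt$, with $Z$ written in a local orthonormal frame. Then
$\Delta_{0}=\{Z=0\}$ and the light cone is the forward null cone in
$Z$, so both are transverse to the front faces. These coordinates cover
the part of $\ff_{+}$ in the closure of $J$, and $\lf_{+}$ meets
$\ff_{+}$ in the hyperplane $dt(Z)=1$, which is transverse to the cone.
Reversing time gives the same picture at $\ff_{-}$. Together with
\eqref{eq:LC}, this shows that away from $\Delta_{0}$ the closure of
$J$ is bounded by five normally crossing hypersurfaces,
\begin{equation*}
  \LC,\ \ff_{+},\ \ff_{-},\ \lf_{+},\ \rf_{-},
  \qquad\text{defined by}\qquad
  \frac{\rho}{b},\ 1-a,\ 1-c,\ \frac{c}{1-a},\ \frac{a}{1-c}.
\end{equation*}
Here and below $\LC$ also denotes the closure of the cone, less
$\Delta_{0}$, in a blown-up space. Baskin's space is
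\begin{equation*}
  \dblspace=[\dblzero;\ \LC\cap\lf_{+}\cap\rf_{-};\
  \LC\cap\lf_{+};\ \LC\cap\rf_{-}].
\end{equation*}
Its new faces are, in order, $\scf$, $\lcf_{+}$ and $\lcf_{-}$, and we
choose defining functions $r_{0},r_{+},r_{-}\leq1$ for them. Let $M$ be
the closure of the interior of $J$ in $\dblspace$, and put
$r_{\ff}=(1-a)(1-c)$.

We write $f\simeq f'$ if $f$ is a smooth positive multiple of $f'$ on
$M\setminus\Delta_{0}$, or on the part of it under discussion. Near the
corner we have blown up the origin and then two axes of the octant
$\rho,a,c\geq0$. Near $\ff_{+}$ we have blown up the common zero set of
$\rho/(1-a)$ and $c/(1-a)$, and similarly near $\ff_{-}$. Thus
\begin{equation*}
  \rho+a+c\simeq r_{0},\qquad \rho+c\simeq r_{+}r_{0}(1-a),\qquad
  \rho+a\simeq r_{-}r_{0}(1-c),
\end{equation*}
and $\lf_{+}$, $\rf_{-}$ and $\LC$ have the respective defining
functions
\begin{equation}
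  \label{eq:w}
  r=\frac{c}{\rho+c},\qquad \rt=\frac{a}{\rho+a},\qquad
  w=2-r-\rt=\frac{\rho\,(2\rho+a+c)}{(\rho+a)(\rho+c)}.
\end{equation}
These three are smooth off $\Delta_{0}$ and continuous on $M$. With
$\omega=r_{+}r_{-}r_{0}r_{\ff}$, we have
\begin{equation}
  \label{eq:sizes}
  b\simeq r_{\ff},\qquad r_{-}x\simeq r\omega,\qquad
  r_{+}\xt\simeq\rt\omega,\qquad \Gamma\simeq b\omega w.
\end{equation}
The set $\lcf_{-}\cup\ff_{-}$ is disjoint from
$\lcf_{+}\cup\ff_{+}\cup\lf_{+}$, and likewise with time reversed.

The cone $\LC$ now misses the side faces and crosses the other faces
normally. Under \eqref{eq:LC} it is the product of $\mathcal{N}$ and
the triangle $a+b+c=1$, with the three vertices blown up and the side
$b=0$ removed. Outside a small neighborhood of $\Delta_{0}$ we fix a
collar $\LC\times(-\epsilon,\epsilon)_{w}$, and we take $r_{0}$ and
$r_{\pm}$ independent of $w$ in it.

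Let $\Vb$ denote the smooth vector fields tangent to the boundary of
$\dblspace$ (but not necessarily to $\LC$), and $\Diffb$ the operators
they generate. We only consider them near $M$.

\begin{lem}
  \label{lem:lift}
  Let $V$ be a smooth vector field on $X$, acting in the left variable.
  Then $r_{-}xV\in\Vb$. Near $\lf_{+}$ we have
  $xV\in(Vx)\,r\pd_{r}+r\Vb$, and
  \begin{equation}
    \label{eq:indicial}
    P\in(r\pd_{r}-s_{+})(r\pd_{r}-s_{-})+r\Diffb^{2}.
  \end{equation}
  The same holds in the right variable with $r_{+}$, $\rf_{-}$ and
  $\rt$.
\end{lem}

\begin{proof}
  Under a blow-up, any smooth vector field lifts smoothly once it is
  multiplied by a defining function of the new face. Hence $\omega V$
  is smooth on $\dblspace$, and by \eqref{eq:sizes} so is $r_{-}xV$,
  with an extra factor $r$ near $\lf_{+}$. The function $x\xt$ is a
  product of positive powers of defining functions of all the faces,
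  and $xV\log(x\xt)=Vx$ is bounded. This forces tangency to each face
  and identifies the coefficient of $r\pd_{r}$. Finally, near $Y_{+}$
  the operator $P$ equals $(x\pd_{x})^{2}-(n-1)x\pd_{x}-\lambda$ up to
  terms with a further factor $x$ or $x\pd_{y}$.
\end{proof}

\section{Polyhomogeneity}
\label{sec:phg}

A function is \emph{conormal}, with weight $m_{H}$ at each face $H$, if
it and all its $\Vb$-derivatives are $O(\prod r_{H}^{m_{H}})$. It is
\emph{polyhomogeneous} with index sets $F_{H}$ if, for some $N$ and for
every $H$ and $m$, it is near $H$ a finite sum of terms
$r_{H}^{z}(\log r_{H})^{l}f_{zl}$ with $(z,l)\in F_{H}$, plus a
remainder of weight $m$ at $H$. Here the coefficients $f_{zl}$, which
are functions on $H$, and the remainder are conormal of weight $-N$ at
the other faces.

This is the usual notion \cite{Ma,Me}, and the product-type expansions
at corners follow from it. Indeed, at a corner of codimension $d$,
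apply for each $H$ the product of operators $r_{H}\pd_{r_{H}}-z$ that
kills the finite sum. The result has weight $m$ at any one face and
$-N$ at the rest. By taking a geometric mean it has weight $m/d-N$ at
all of them, and integration gives the joint expansion.

We turn the index set $F_{1}$ into a smoothness condition by adding
three variables $\sigma=(\sigma_{0},\sigma_{+},\sigma_{-})$ in the cube
$Q=[-1,1]^{3}$. For a function $f$ on $\dblspace\times Q$, let
$f^{\flat}$ be its restriction to the graph $\sigma_{i}=r_{i}\log
r_{i}$. Let $\A$ be the space of all $f^{\flat}$ with $f$ smooth. Let
$\A_{k}$ be the subspace in which $f$ is a polynomial of degree at most
$k$ in each $\sigma_{i}$; it does not depend on the choice of defining
functions. We use the same notation on $\LC$. By Taylor's theorem in
$(r_{i},\sigma_{i})$, elements of $\A$ are polyhomogeneous with index
set $F_{1}$ at $\scf$ and $\lcf_{\pm}$.

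Fix $\psi\in C^{\infty}_{c}(-1,1)$ equal to $1$ on
$[-\frac12,\frac12]$. Each $V\in\Vb$ has the smooth lift
\begin{equation}
  \label{eq:sharp}
  V^{\sharp}=V+\sum_{i}\frac{Vr_{i}}{r_{i}}\,
  (\sigma_{i}+r_{i})\,\psi(\sigma_{i})\,\pd_{\sigma_{i}},
\end{equation}
which is tangent to the boundary of $\dblspace\times Q$ and satisfies
$(V^{\sharp}f)^{\flat}=V(f^{\flat})$. The same formula without $\psi$
shows that $\Diffb$ preserves $\A_{k}$ as well as $\A$.

\begin{lem}
  \label{lem:integrate}
  Let $k\geq1$, and let $\phi$ be a function of $s\in(0,s_{0}]$ and of
  parameters $y$, with $\phi(s_{0},\cdot)$ smooth. Suppose
  $s^{k+1}\pd_{s}\phi$ is a polynomial in $s\log s$ of degree less than
  $k$, with coefficients smooth up to $s=0$. Then $s^{k}\phi$ is such a
  polynomial of degree at most $k$.
\end{lem}

\begin{proof}
  By Taylor's theorem, $\pd_{s}\phi$ is a sum of terms
  $\alpha(y)s^{j-k-1}(\log s)^{l}$ with $l\leq j\leq k$ and of terms
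  $\alpha(s,y)(\log s)^{l}$, where $\alpha$ is smooth and $l<k$.
  Integrating a term of the first kind raises the power of the
  logarithm only if $j=k$. A term of the second kind has the primitive
  $s\int_{0}^{1}\alpha(ss',y)(\log s+\log s')^{l}\,ds'$.
\end{proof}

\section{The {H}adamard expansion}
\label{sec:hadamard}

In this section we stay away from the side faces of $\dblzero$. In the
coordinates $(q,Z)$ the function $x/\xt$ is then smooth and positive,
and
$g=(\xt/x)^{2}\,\hat{g}_{ij}(q,\xt Z)\,dZ^{i}dZ^{j}$.
So $P$ is a wave operator in $Z$ that depends smoothly on $q$ up to
$\xt=0$, and the classical construction applies with $q$ as a
parameter.

Let $\chi_{+}^{z}$ be the homogeneous distribution $s_{+}^{z}/z!$ on
$\reals$, continued analytically in $z$, so that
$s\chi_{+}^{z}=(z+1)\chi_{+}^{z+1}$. For $k\geq0$ let $R_{k}$ be the
forward Riesz distribution on Minkowski space with Fourier transform
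$k!\,(|\eta|^{2}-(\tau-i0)^{2})^{-k-1}$. It is homogeneous of degree
$2k-2\mu$, and in the future half-space
\begin{equation*}
  R_{k}(v)=2^{-2k-1}\pi^{-\mu}\chi_{+}^{k-\mu}(\Gamma).
\end{equation*}
This formula also defines $R_{-1}$ there. Let $u_{0}=|\det
d\exp_{q}|^{-1/2}=|\det\frac12d_{p}d_{q}\Gamma|^{1/2}$, with
determinants taken in orthonormal frames. This function is smooth and
positive on $\U$, and its second expression is symmetric in $p$ and
$q$. Put
\begin{equation*}
  G_{k}=(x\xt)^{\mu}u_{0}R_{k}(v),\qquad
  P'=(x^{\mu}u_{0})^{-1}P\,x^{\mu}u_{0}.
\end{equation*}
The operator $x^{-\mu-2}Px^{\mu}$ is $\Box_{\hat{g}}$ plus a potential,
so Hadamard's identities (\cite[Chapter 2]{BGP}; compare \cite[Section
17.4]{Ho}) take the form $PG_{0}=I+(P'1)G_{0}$ and
\begin{equation}
  \label{eq:hadamard}
  P(fG_{k})=x^{2}\big((v\cdot\pd_{v}+k)f\big)G_{k-1}+(P'f)\,G_{k}.
\end{equation}
For $k=0$ the last identity is meant off the diagonal. The same
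identities hold for $\tilde{P}$, with the same $G_{k}$ and the roles of
$p$ and $q$ exchanged.

\begin{prop}
  \label{prop:hadamard}
  Away from the side faces of $\dblzero$, the kernel $E_{+}$ is smooth
  off $\Delta_{0}\cup\LC$. Near this set
  $E_{+}\sim\sum_{k\geq0}\alpha_{k}(q,Z)R_{k}(Z)$, where the first term
  is $G_{0}$ and each $\alpha_{k}$ is smooth up to $\ff_{\pm}$. That
  is, for each $m$ all sufficiently long partial sums differ from
  $E_{+}$ by a function that is $C^{m}$ up to $\ff_{\pm}$.
\end{prop}

\begin{proof}
  Let $f_{0}=1$ and
  $f_{k}(q,v)=-\int_{0}^{1}s^{k-1}(x^{-2}P'f_{k-1})(q,sv)\,ds$ for $v$
  near the closed future cone. By induction $\xt^{2k}f_{k}$ is smooth
  in $(q,Z)$, so $f_{k}G_{k}=\alpha_{k}R_{k}(Z)$ with $\alpha_{k}$
  smooth. Let $H_{N}$ be $\sum_{k\leq N}f_{k}G_{k}$ times a cutoff
  supported in $\U$ and equal to $1$ near the frontier of $J$. By
  \eqref{eq:hadamard}, $P(E_{+}-H_{N})$ is $C^{N-n}$, and $E_{+}-H_{N}$
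  is supported in $J$. The part of the solid cone below a given point
  stays in a compact set away from the side faces, locally uniformly in
  $q$. The local energy inequality, differentiated in all variables
  including $q$, then shows that $E_{+}-H_{N}$ is $C^{m}$ for large
  $N$.
\end{proof}

Let $\Lambda_{0}=N^{*}\Delta_{0}$, and let $\Lambda_{1}$ be the closure
of $N^{*}\LC$. In the coordinates $(q,Z)$, with $\zeta=(\tau,\eta)$
dual to $Z$, the paired Lagrangian class
$I^{m}(\Lambda_{0},\Lambda_{1})$ of \cite{MU} consists of sums of
distributions conormal to $\Delta_{0}$, with symbols of order
$m-\frac12$, and of integrals
\begin{equation*}
  \int_{0}^{\infty}\!\!\int
  e^{i(Z\cdot\zeta-s(\tau\mp|\eta|))}\alpha(s,q,Z,\zeta)\,d\zeta\,ds,
\end{equation*}
where $\alpha$ is a symbol of order $m+\frac12$ supported near
$\tau=\pm|\eta|$. Smoothness up to $\ff_{\pm}$ means that the symbols
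are smooth up to $\xt=0$. Factoring the Fourier transform of $R_{k}$
and using
\begin{equation*}
  k!\,(\tau\mp|\eta|-i0)^{-k-1}
  =i^{k+1}\int_{0}^{\infty}s^{k}e^{-is(\tau\mp|\eta|)}\,ds,
\end{equation*}
we see that $R_{k}(Z)\in I^{-3/2-k}(\Lambda_{0},\Lambda_{1})$. Fix a
cutoff $\chi$ supported away from the side faces and equal to $1$ on
the neighborhood of $\Delta_{0}$ omitted from the collar. Summing the
symbols asymptotically gives
\begin{equation}
  \label{eq:K1}
  K_{1}:=\chi E_{+}\in I^{-3/2}(\Lambda_{0},\Lambda_{1}),
  \quad\text{smooth up to }\ff_{\pm}.
\end{equation}

\section{The transport equations}
\label{sec:transport}

In the collar, \eqref{eq:sizes} gives $G_{k}\simeq
r_{0}^{\mu}(b\omega)^{k}\chi_{+}^{k-\mu}(w)$. Expanding the
coefficients of Proposition~\ref{prop:hadamard} in powers of $w$, we
obtain
\begin{equation}
  \label{eq:expansion}
  E_{+}\sim r_{0}^{\mu}\sum_{k\geq0}A_{k}\,\chi_{+}^{k-\mu}(w)
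\end{equation}
away from $\lcf_{\pm}$ and $\scf$. The $A_{k}$ are functions on $\LC$
that are smooth away from these three faces.

\begin{prop}
  \label{prop:transport}
  The coefficient $A_{0}$ is smooth and positive on $\LC$, and
  $A_{k}\in\A_{k}$ for all $k$.
\end{prop}

\begin{proof}
  The first claim holds because the leading term is $G_{0}$. Let
  $k\geq1$ and assume $A_{j}\in\A_{k-1}$ for $j<k$. Write the $k$th
  term of \eqref{eq:expansion} as $fG_{k}$. Give each
  $\gamma\in\mathcal{N}$ the affine parameter that runs from $0$ to
  $1$, let $\ell\simeq b$ be its increment from $q$ to $p$, and put
  $\phi=\ell^{k}f|_{\LC}$. Then on $\LC$
  \begin{equation*}
    A_{k}\simeq\omega^{k}\phi,\qquad
    (v\cdot\pd_{v}+k)f\simeq b^{1-k}\pd_{t}\phi,
  \end{equation*}
  where $\pd_{t}$ refers to the coordinates \eqref{eq:LC}.

  Apply $P$ to \eqref{eq:expansion}. The coefficient of
  $r_{0}^{\mu}\chi_{+}^{k-1-\mu}(w)$ in the result must vanish. By
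  \eqref{eq:hadamard}, the terms after the $k$th do not contribute to
  it, and the $k$th contributes a smooth positive multiple of
  $x^{2}\omega^{k-1}\pd_{t}\phi$. Away from $\lcf_{-}\cup\ff_{-}$ we
  have $P\in\Diffb^{2}$, so the earlier terms contribute an element of
  $\A_{k-1}$. There we also have $x\simeq c\simeq\omega$. This and the
  same argument for $\tilde{P}$ give, in the coordinates
  $(\gamma,a,c)$,
  \begin{equation*}
    \omega^{k}c\,\pd_{c}\phi\in\A_{k-1}\ \text{ off }\lcf_{-}\cup\ff_{-},
    \qquad
    \omega^{k}a\,\pd_{a}\phi\in\A_{k-1}\ \text{ off }\lcf_{+}\cup\ff_{+}.
  \end{equation*}

  Near $\scf$ and away from $\lcf_{\pm}$, use the coordinates $s=c$,
  $a/c$ and $\gamma$. Here $\omega\simeq s$ and
  $s\pd_{s}=a\pd_{a}+c\pd_{c}$, so Lemma~\ref{lem:integrate} gives
  $A_{k}\in\A_{k}$ in this region.

  A neighborhood of all of $\LC\cap\lcf_{+}$ has the coordinates
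  $s=c/(a(1-a))\leq\frac12$, $a\in[0,1]$ and $\gamma$. Here
  $\omega\simeq sa(1-a)$ and $s\pd_{s}=c\pd_{c}$. We have just shown
  that $(a(1-a))^{k}\phi$ lies in $\A_{k}$ on $s=\frac12$. Apply
  Lemma~\ref{lem:integrate} to this function, treating each power of
  $a\log a$ separately. This gives $A_{k}\in\A_{k}$ near $\lcf_{+}$,
  and reversing time does the same near $\lcf_{-}$.
\end{proof}

For $k\geq n$ the distribution $\chi_{+}^{k-\mu}(w)$ is a constant
multiple of $w^{k-n}\chi_{+}^{n-\mu}(w)$. Borel's lemma, with
parameters in $\LC\times Q$, therefore provides $B_{k}\in\A$, supported
in the collar, such that
\begin{equation}
  \label{eq:K2}
  K_{2}:=(1-\chi)\,r_{0}^{\mu}\sum_{k=0}^{n}B_{k}\,\chi_{+}^{k-\mu}(w)
\end{equation}
has the same expansion as $(1-\chi)E_{+}$. The remainder
\begin{equation*}
  K_{3}:=E_{+}-K_{1}-K_{2}
\end{equation*}
is supported in $M$, vanishes near $\Delta_{0}$, and is smooth on
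$\dblzero$ away from the side faces.

\section{An energy estimate}
\label{sec:energy}

We first reduce $P$ to a symmetric system in the usual way. Let
$V_{0}=\pd_{t}$, and use a partition of unity to find vector fields
$V_{1},\dots,V_{d}$ tangent to the slices with $h_{t}^{-1}=\sum
V_{j}\otimes V_{j}$. The fields $L_{j}=xV_{j}$ span a Lie algebra over
$C^{\infty}(X)$, and $P$ is $L_{0}^{2}-\sum_{j\geq1}L_{j}^{2}$ plus
terms of lower order in the $L_{j}$. Put
$\mathbf{j}u=(u,L_{0}u,\dots,L_{d}u)$. Since
$L_{0}L_{j}u-L_{j}L_{0}u$ is a combination of entries of $\mathbf{j}u$,
there is an operator
\begin{equation*}
  S=L_{0}-\sum_{j\geq1}C_{j}L_{j}+C_{0}
  \qquad\text{with}\qquad S\,\mathbf{j}u=(0,Pu,0,\dots,0).
\end{equation*}
Here $C_{0}$ is a smooth matrix, and for $j\geq1$ the constant
symmetric matrix $C_{j}$ exchanges the entries $L_{0}u$ and $L_{j}u$
and kills the others. For a function $f$ the matrix $[S,f]$ is
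symmetric, with eigenvalues between $x(\pd_{t}f\pm|d_{y}f|)$.

We now combine the two variables. Let
\begin{equation*}
  \Xi=r_{0}^{-\mu}\operatorname{diag}(1,r_{-},\dots,r_{-})\otimes
  \operatorname{diag}(1,r_{+},\dots,r_{+}),\qquad
  \J=\Xi\,(\mathbf{j}\otimes\tilde{\mathbf{j}}).
\end{equation*}
The first entry of $\J u$ is $r_{0}^{-\mu}u$, and $\J
r_{0}^{\mu}\in\Diffb^{2}$ by Lemma~\ref{lem:lift}. Let $\theta$ be the
square of a smooth function that is $0$ near $\lcf_{-}\cup\ff_{-}$ and
$1$ outside a small neighborhood of this set. Define $\tilde{\theta}$
likewise for $\lcf_{+}\cup\ff_{+}$. Then $\theta+\tilde{\theta}\geq1$,
while $\theta=1$ near $\lf_{+}$ and $\tilde{\theta}=1$ near $\rf_{-}$.
Our system is
\begin{equation*}
  D=\Xi\,\big(\theta\,S\otimes1-\tilde{\theta}\,1\otimes\tilde{S}\big)\,
  \Xi^{-1}.
\end{equation*}
It moves $p$ toward the future and $q$ toward the past, and $D\J
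E_{+}=0$ off the diagonal.

On the support of $\theta$ the first diagonal factor of $\Xi$ is
invertible and the second commutes with the matrices in $S\otimes1$.
The same is true for $\tilde{\theta}$ with the factors exchanged, and
$\Xi$ commutes with the $C_{j}$ for $j\geq1$. By Lemma~\ref{lem:lift},
$D$ is therefore a smooth matrix plus a sum of constant symmetric
matrices times the fields $\theta L_{j},\tilde{\theta}\tilde{L}_{j}\in\Vb$.
Let $D^{\sharp}$ be its lift to $M\times Q$ by \eqref{eq:sharp}.

Let $\W$ denote the smooth vector fields on $\dblspace\times Q$ that
are tangent to $\lf_{+}$ and $\rf_{-}$. They may be transverse to every
other face. Finally, put
\begin{equation*}
  T=\frac{w}{r\rt},\qquad \kappa=\theta r+\tilde{\theta}\rt .
\end{equation*}
The function $T:M\to[0,\infty]$ is continuous. It is $0$ exactly on
$\Delta_{0}\cup\LC$ and $\infty$ exactly on $\lf_{+}\cup\rf_{-}$. Let
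$\Omega=\{0<T<\infty\}$.

\begin{lem}
  \label{lem:positive}
  There is a $\delta>0$ such that $[D,\log T]\geq\delta$ and $[D,\log
  w]\geq\delta\kappa$ on $\Omega$. For $W\in\W$, the commutator
  $[D^{\sharp},W]$ is a smooth matrix plus a combination of elements of
  $\W$ whose matrix coefficients are smooth and $O(\kappa^{1/2})$.
\end{lem}

\begin{proof}
  We have $[D,\rho]\geq0$ by Lemma~\ref{lem:rho}, while $[D,c]=-\theta
  x$ and $[D,a]=-\tilde{\theta}\xt$. Hence
  \begin{equation*}
    [D,-\log r]=(1-r)\,[D,\log(\rho/c)]\geq(1-r)\,\theta x/c
    \geq\delta\theta w.
  \end{equation*}
  The last step holds because $x/c$ and $(1-r)/w=(\rho+a)/(2\rho+a+c)$
  are continuous on $M$ and positive off $\lcf_{-}\cup\ff_{-}$. In the
  same way $[D,-\log\rt]\geq\delta\tilde{\theta}w$. Since $w=2-r-\rt$,
  these give $[D,\log w]\geq\delta\kappa$. Adding the three
  inequalities, and using $r+w\geq1$ and $\rt+w\geq1$, gives $[D,\log
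  T]\geq\delta$.

  Near $\lf_{+}$, Lemma~\ref{lem:lift} and \eqref{eq:sharp} show that
  $\theta L_{j}^{\sharp}$ is a constant multiple of $r\pd_{r}$ modulo
  $r\W$. So $[\theta L_{j}^{\sharp},W]\in r\W$ there. Elsewhere $r$ is
  bounded below and this commutator lies in $\theta^{1/2}\W$. The same
  argument applies to $\tilde{\theta}\tilde{L}_{j}^{\sharp}$.
\end{proof}

\begin{lem}
  \label{lem:source}
  We have $D\J K_{3}=F^{\flat}$, where $F$ is smooth on $M\times Q$,
  vanishes near $\Delta_{0}$, and vanishes to infinite order at $\LC$.
\end{lem}

\begin{proof}
  The claim is local, and it holds near the support of $\chi$ because
  $K_{3}$ is smooth there and supported in $M$. Elsewhere $D\J
  K_{3}=-D\J K_{2}$. For $w>0$ this equals $w^{-\mu-3}f^{\flat}$ with
  $f$ smooth and supported in the collar. Over the interior of $X\times
  X$ it vanishes to infinite order at $w=0$, so the Taylor coefficients
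  $f_{j}$ of $f$ in $w$ satisfy $f_{j}^{\flat}=0$. Subtracting a Borel
  sum $\sum_{j}\psi(w/\epsilon_{j})w^{j}f_{j}$ from $f$ makes $f$
  vanish to infinite order at $w=0$ and does not change $f^{\flat}$.
\end{proof}

Fix finitely many generators of $\W$, and write $U^{(k)}$ for the list
of all $k$-fold derivatives of $U$ by them.

\begin{prop}
  \label{prop:energy}
  There are a number $N_{0}$ and a smooth function $U$ on $\Omega\times
  Q$ such that $\J K_{3}=U^{\flat}$ and, outside any neighborhood of
  $\Delta_{0}$,
  \begin{equation}
    \label{eq:bound}
    |U^{(k)}|\leq C_{k,N}\,w^{N}(r\rt)^{-N_{0}-1}
    \qquad\text{for all }k\text{ and }N.
  \end{equation}
\end{prop}

\begin{proof}
  We start with the estimate. Let $U$ be smooth on $\Omega\times Q$ and
  zero for small $T$, and let $\Psi=T^{-N_{0}}w^{-N}$ with $N\geq0$.
  Then
  \begin{equation*}
    \Psi D^{\sharp}U=\big(D^{\sharp}+N_{0}[D,\log T]+N[D,\log w]\big)\Psi U.
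  \end{equation*}
  Pair this with $\Psi U$ and integrate by parts over $\{T\leq R\}$,
  using a smooth positive density on $\dblspace\times Q$. The boundary
  term at $T=R$ is nonnegative because $[D,T]>0$. There are no others,
  because $D^{\sharp}$ is tangent to the boundary. By
  Lemma~\ref{lem:positive} we may fix $N_{0}$ so that, for all $N$ and
  $R$,
  \begin{equation}
    \label{eq:energy}
    \int_{T\leq R}\Psi^{2}\langle D^{\sharp}U,U\rangle\geq
    \int_{T\leq R}(2+\delta N\kappa)\,\Psi^{2}|U|^{2}.
  \end{equation}
  The second part of Lemma~\ref{lem:positive} gives
  \begin{equation*}
    |D^{\sharp}U^{(k)}|\leq|(D^{\sharp}U)^{(k)}|
    +C\kappa^{1/2}|U^{(k)}|+C\sum_{j<k}|U^{(j)}|,
  \end{equation*}
  with $C$ depending on $k$. If $\delta N\geq C^{2}$, then
  $C\kappa^{1/2}\leq1+\delta N\kappa$. Applying \eqref{eq:energy} to
  $U^{(k)}$, using induction on $k$, and letting $R\to\infty$, we find
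  \begin{equation}
    \label{eq:higher}
    \|\Psi U^{(k)}\|_{L^{2}}\leq
    C'\sum_{j\leq k}\|\Psi(D^{\sharp}U)^{(j)}\|_{L^{2}}
    \qquad\text{for }N\geq N(k).
  \end{equation}
  Note that $N_{0}$ does not depend on $k$.

  Next we construct $U$. The function $T$ is proper on $\Omega$, and
  its derivative along $\theta L_{0}-\tilde{\theta}\tilde{L}_{0}\in\Vb$
  is positive, being a diagonal entry of $[D,T]$. The flow of this
  field identifies $\Omega\times Q$ with $(0,\infty)_{T}\times\Sigma$,
  where $\Sigma$ is a compact manifold with corners. On this product
  $D^{\sharp}$ is symmetric hyperbolic: its first order coefficients
  are symmetric and that of $\pd_{T}$ is positive definite. On a closed
  manifold such a system has a smooth solution for any smooth source
  and initial data \cite{F}. Embed $\Sigma$ in a closed manifold of the
  same dimension, extend the coefficients and the source, solve, and
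  restrict. For $F_{\epsilon}=(1-\psi(T/\epsilon))F$ this produces a
  smooth $U_{\epsilon}$, zero for small $T$, with
  $D^{\sharp}U_{\epsilon}=F_{\epsilon}$.

  By Lemma~\ref{lem:source}, $F_{\epsilon}\to F$ in all the norms on
  the right of \eqref{eq:higher}. So $U_{\epsilon}$ converges to a
  limit $U$ in all the norms on the left. Sobolev embedding, with $\log
  r$ and $\log\rt$ as coordinates near the side faces, gives
  \eqref{eq:bound} and shows that the convergence is locally uniform on
  $\Omega\times Q$.

  It remains to identify $U^{\flat}$. The difference $\J
  K_{3}-U_{\epsilon}^{\flat}$, extended by zero, is smooth on the
  interior of $X\times X$ and vanishes near the diagonal, and $D$ maps
  it to $(F-F_{\epsilon})^{\flat}$. For $\nu>0$, repeat the proof of
  \eqref{eq:energy} for $D$ on the compact subset
  $J\cap\{a,c\geq\nu\}$ of the interior. The new boundary terms are
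  nonnegative because $[D,-a]\geq0$ and $[D,-c]\geq0$. Hence the
  difference tends to zero in $L^{2}$ on this set, and $\J
  K_{3}=U^{\flat}$.
\end{proof}

\section{The fundamental solution}
\label{sec:final}

The transversality claims of Theorem~\ref{thm:main} were checked in
Section~\ref{sec:double}. The rest is contained in the following
statement.

\begin{thm}
  \label{thm:precise}
  Under (A1), (A2) and (A3), the lift of $E_{+}$ to $\dblspace$ is a
  sum $K_{1}+K_{2}+K_{3}$ of distributions supported in the solid cone
  $M$, with the following properties.
  \begin{enumerate}
  \item $K_{1}\in I^{-3/2}(\Lambda_{0},\Lambda_{1})$ is supported near
    $\Delta_{0}$ and is smooth up to $\ff_{\pm}$.
  \item $K_{2}$ is supported near $\LC$ and away from $\Delta_{0}$. It
    is conormal to $\LC$ of order $-3/2$, with a classical symbol that
    is polyhomogeneous at the boundary.
  \item $K_{3}$ is a polyhomogeneous function on $\dblspace$.
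  \end{enumerate}
  The index sets in (2) and (3) are
  \begin{equation*}
    F_{\ff_{\pm}}=\naturals\times\{0\},\qquad F_{\lcf_{\pm}}=F_{1},\qquad
    F_{\scf}=F_{1}+\mu,\qquad F_{\lf_{+}}=F_{\rf_{-}}=F_{2}.
  \end{equation*}
\end{thm}

\begin{proof}
  Part (1) is \eqref{eq:K1}. Part (2) follows from \eqref{eq:K2}, since
  the Fourier transform of $\chi_{+}^{k-\mu}$ is a multiple of
  $(\eta-i0)^{\mu-1-k}$. For a hypersurface in dimension $2n$, a symbol
  of order $\mu-1$ gives a distribution of order
  $\mu-1-\frac{n-1}{2}=-\frac32$.

  For (3), Proposition~\ref{prop:energy} gives
  $K_{3}=r_{0}^{\mu}u^{\flat}$, where $u$ is the first entry of $U$,
  cut off near $\Delta_{0}$. By \eqref{eq:bound}, $u$ extends smoothly
  by zero across $\LC$. Since $V^{\sharp}\in\W$ for $V\in\Vb$, the
  function $K_{3}$ is conormal on $\dblspace$. The bounds
  \eqref{eq:bound} include all derivatives in $\sigma$ and across
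  $\ff_{\pm}$, $\lcf_{\pm}$ and $\scf$. Taylor's theorem for $u$, in
  $r_{\ff}$ or in $(r_{i},\sigma_{i})$, thus gives the stated
  expansions at these five faces, with fixed weights at the others.

  Near $\lf_{+}$ we have $K_{3}=E_{+}$, so \eqref{eq:indicial} gives
  \begin{equation}
    \label{eq:ode}
    (r\pd_{r}-s_{+})(r\pd_{r}-s_{-})K_{3}=rBK_{3},\qquad B\in\Diffb^{2}.
  \end{equation}
  If $m\neq\Re s$, then $f\mapsto r^{s}\int r^{-s-1}f\,dr$ is a right
  inverse of $r\pd_{r}-s$ on conormal functions of weight $m$ at
  $\lf_{+}$, and it preserves the other weights. Here the integral
  starts at $0$ if $m>\Re s$ and at a fixed $r>0$ otherwise. Suppose
  that $K_{3}$ is a finite sum of terms indexed by $F_{2}$ plus a
  remainder of weight $m\notin\Re s_{\pm}+\mathbb{Z}$. This holds for
  very negative $m$, with the empty sum. The right side of
  \eqref{eq:ode} is then a finite sum indexed by $F_{2}+1$ plus a
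  remainder of weight $m+1$. Each term of this sum has a preimage
  indexed by $F_{2}$ under the operator on the left, and the kernel of
  that operator is also indexed by $F_{2}$. So the supposition holds
  for $m+1$, and by induction we obtain the expansion at $\lf_{+}$. The
  equation $\tilde{P}E_{+}=0$ gives the expansion at $\rf_{-}$ in the
  same way.
\end{proof}

\begin{note}
  \label{rem:compare}
  Our normalization is the $0$-density convention of \cite[Section
  15]{B}; the half-density convention used there is recovered on
  multiplying by $\xt^{-n}r_{\ff}^{n/2}r_{0}(r_{+}r_{-})^{1/2}$. That
  section places $K_{2}$ on an auxiliary space, which agrees with
  $\dblspace$ away from $\scf$. We have kept it on $\dblspace$, as in
  \cite[Theorem 1]{B}.

  The index set listed in \cite{B} at $\lcf_{\pm}$ and at $\scf$ is
  $F_{1}-1$, and the other index sets agree with ours. The set
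  $F_{1}-1$ contains $F_{1}$, and it contains $F_{1}+\mu$ when $n$ is
  even. When $n$ is odd the half-integer shift at $\scf$ is necessary.
  In that case $\chi_{+}^{-\mu}(w)$ is a nonzero multiple of $w^{-\mu}$
  for $w>0$. Since $A_{0}>0$, the function $r_{0}^{-\mu}E_{+}$ has a
  finite nonzero limit at interior points of $\scf$ just inside the
  cone.
\end{note}

\begin{thebibliography}{99}

\bibitem{BGP} C.~B\"ar, N.~Ginoux, and F.~Pf\"affle, \emph{Wave
    equations on Lorentzian manifolds and quantization}, European
  Mathematical Society, Z\"urich, 2007.

\bibitem{B} D.~Baskin, \emph{A parametrix for the fundamental solution
    of the Klein-Gordon equation on asymptotically de Sitter spaces},
  J. Funct. Anal. \textbf{259} (2010), 1673--1719; arXiv:0905.0447.

\bibitem{CL} P.~T. Chru\'sciel and O.~Lengard, \emph{Solutions of wave
    equations in the radiation regime}, arXiv:math/0202015.

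\bibitem{F} K.~O. Friedrichs, \emph{Symmetric hyperbolic linear
    differential equations}, Comm. Pure Appl. Math. \textbf{7} (1954),
  345--392.

\bibitem{G} R.~Geroch, \emph{Domain of dependence}, J. Math. Phys.
  \textbf{11} (1970), 437--449.

\bibitem{HV} P.~Hintz and A.~Vasy, \emph{Stability of Minkowski space
    and polyhomogeneity of the metric}, Ann. PDE \textbf{6} (2020);
  arXiv:1711.00195.

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial
    differential operators III}, Springer, Berlin, 1985.

\bibitem{KL} S.~Kichenassamy and W.~Littman, \emph{Blow-up surfaces for
    nonlinear wave equations, I and II}, Comm. Partial Differential
  Equations \textbf{18} (1993), 431--452 and 1869--1899.

\bibitem{Ma} R.~Mazzeo, \emph{Elliptic theory of differential edge
    operators I}, Comm. Partial Differential Equations \textbf{16}
  (1991), 1615--1664.

\bibitem{MM} R.~Mazzeo and R.~B. Melrose, \emph{Meromorphic extension
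    of the resolvent on complete spaces with asymptotically constant
    negative curvature}, J. Funct. Anal. \textbf{75} (1987), 260--310.

\bibitem{Me} R.~B. Melrose, \emph{Calculus of conormal distributions on
    manifolds with corners}, Internat. Math. Res. Notices (1992),
  no.~3, 51--61.

\bibitem{MU} R.~B. Melrose and G.~A. Uhlmann, \emph{Lagrangian
    intersection and the Cauchy problem}, Comm. Pure Appl. Math.
  \textbf{32} (1979), 483--519.

\bibitem{ON} B.~O'Neill, \emph{Semi-Riemannian geometry}, Academic
  Press, New York, 1983.

\bibitem{V} A.~Vasy, \emph{The wave equation on asymptotically de
    Sitter-like spaces}, Adv. Math. \textbf{223} (2010), 49--97;
  arXiv:0706.3669.

\bibitem{YG} K.~Yagdjian and A.~Galstian, \emph{Fundamental solutions
    for the Klein-Gordon equation in de Sitter spacetime}, Comm. Math.
  Phys. \textbf{285} (2009), 293--344.

\end{thebibliography}

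\end{document}
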